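\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{On the Bethe Approximation for high-dimensional canonical GLMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

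\begin{document}
\maketitle

\begin{abstract}
We prove that the Bethe approximation gives the log-normalizing constant of the posterior, to leading order, in canonical GLMs with strongly log-concave product priors, or log-concave ones of bounded support, when the sample size is proportional to the dimension. The design may be deterministic, dense or sparse, and the responses are arbitrary. Apart from a norm bound, we only require that certain signed sums over the short cycles of the design are negligible. This condition is sharp: it holds if and only if the approximation is accurate for the design and for all its block maskings. It is satisfied by sparse Bernoulli designs and by i.i.d.\ gaussian designs, where we also obtain the TAP formula. For these priors this confirms two predictions of Mukherjee, Qiu and Sen; without log-concavity the theorem is false. For strongly log-concave priors we also show that near-maximizers of the Bethe functional recover the posterior marginals. If the support is bounded as well, belief propagation has no spurious log-concave fixed point.
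\end{abstract}

\section{Introduction}

Variational methods replace the normalizing constant of a posterior distribution by the value of an optimization problem. The simplest of them is the Naive Mean-Field (NMF) approximation. Mukherjee, Qiu and Sen \cite{MQS} gave conditions under which it is accurate in generalized linear models (GLMs). Their theory allows deterministic designs and needs no model for the responses. However, when the sample size $n$ is proportional to the dimension $p$, their conditions force a typical column of the design to vanish. They single out two designs in this regime as directions for further work. For i.i.d.\ gaussian designs they expect the Thouless--Anderson--Palmer (TAP) approximation to be accurate, and for sparse Bernoulli designs the Bethe approximation. They also ask about priors with unbounded support. For log-concave priors, we address these questions with one deterministic theorem.

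We observe responses $y_1,\dots,y_n$ and a design $\bX=(x_{ij})\in\R^{n\times p}$ with rows $\bx_i^\top$. In a canonical GLM, $y_i$ has density $\exp(y_i\theta_i-b(\theta_i))$ with respect to a base measure, where $\theta_i=\bx_i^\top\bbeta$. Put $\ell_i(\theta)=b(\theta)-y_i\theta$. Under the prior $\pi_1\otimes\dots\otimes\pi_p$, the posterior and its partition function $\cZ_p$ are given by
\[
\mu(\dif\bbeta)=\frac1{\cZ_p}\exp\Big(-\sum_{i=1}^n\ell_i(\bx_i^\top\bbeta)\Big)\prod_{j=1}^p\pi_j(\dif\beta_j).
\]
We make no assumption on how $\mathbf y=(y_1,\dots,y_n)$ was generated. A measure is called \emph{$\kappa$-log-concave} if it has a density $e^{-V}$ with $V-\kappa\|\cdot\|_2^2/2$ convex. The value $V=+\infty$ is allowed.

\begin{assumption}[The prior]\label{a:prior}
Either (a) every $\pi_j$ is $\kappa$-log-concave for a fixed $\kappa>0$, or (b) every $\pi_j$ has a log-concave density supported in $[-1,1]$.
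\end{assumption}

\begin{assumption}[The likelihood]\label{a:lik}
There is $L<\infty$ such that $0\le b''\le L$.
\end{assumption}

These assumptions cover linear and logistic regression with gaussian, elastic net, truncated or uniform priors. Our proofs use only that $\ell_i\in C^2$ and $0\le\ell_i''\le L$.

\begin{definition}[Bethe approximation \cite{YFW}]
A system of \emph{beliefs} $Q$ consists of laws $Q_1,\dots,Q_p$ on $\R$ with finite second moments, together with laws $Q^1,\dots,Q^n$ on $\R^p$, each of which has marginals $Q_1,\dots,Q_p$. Set
\[
\cB(Q)=-\sum_{j=1}^p\KL(Q_j\|\pi_j)-\sum_{i=1}^n\Big\{\E_{Q^i}\ell_i(\bx_i^\top\bbeta)+\KL(Q^i\|\otimes_jQ_j)\Big\},\qquad \cB_p=\sup_Q\cB(Q).
\]
The Bethe approximation is \emph{correct to leading order} if $\log\cZ_p=\cB_p+o(p)$.
\end{definition}

Requiring $Q^i=\otimes_jQ_j$ for all $i$ gives back the NMF approximation. The Bethe approximation is exact when the bipartite graph of nonzero entries of $\bX$ is a tree. The following quantities measure how far a matrix, possibly dense, is from behaving like a tree.

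\begin{definition}[Cycle norms]
For $k\ge2$, let
\begin{equation}\label{e:cyc}
\cC_k(\bX)=\max\Big|\sum_{i_1\in A_1,\dots,i_k\in A_k}\ \sum_{j_1\in S_1,\dots,j_k\in S_k}\ \prod_{l=1}^kx_{i_lj_l}\,x_{i_{l+1}j_l}\Big|,\qquad i_{k+1}:=i_1.
\end{equation}
The maximum is over pairwise disjoint $A_1,\dots,A_k\subseteq[n]$ and pairwise disjoint $S_1,\dots,S_k\subseteq[p]$.
\end{definition}

The sum in \eqref{e:cyc} is the trace of a product of $2k$ blocks of $\bX$, so it is $O(p)$ whenever $\|\bX\|_\op=O(1)$. We ask for slightly more.

\begin{assumption}[The design]\label{a:design}
We have $n=O(p)$, and
\begin{equation}\label{e:T}
\|\bX\|_\op=O(1),\qquad \cC_k(\bX)=o(p)\quad\text{for every }k\ge2 .
\end{equation}
More generally, it is enough that for every $\varepsilon>0$ there are sets $E\subseteq[n]$, with $\sum_{i\in E}\|\bx_i\|_1^2\le\varepsilon p$ for large $p$, such that \eqref{e:T} holds after the rows in $E$ are set to zero.
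\end{assumption}

The second form accommodates the few high degrees of a sparse random design. Our main result is the following.

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:prior}, \ref{a:lik} and \ref{a:design},
\[
\sup_{\mathbf y\in\R^n}\big|\log\cZ_p-\cB_p\big|=o(p).
\]
\end{theorem}

There is no restriction on the signal strength, and $\mathbf y$ may depend on $\bX$ in any way. The condition on cycles cannot be weakened within a natural class of designs. A \emph{block masking} of $\bX$ is obtained by partitioning the rows and the columns into a number of groups that is bounded in $p$, and multiplying each block by $-1$, $0$ or $1$.

\begin{theorem}[Sharpness]\label{t:sharp}
Suppose $n=O(p)$ and $\|\bX\|_\op=O(1)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\cC_k(\bX)=o(p)$ for every $k\ge2$.
\item[(ii)] The Bethe approximation is correct to leading order for every sequence of block maskings of $\bX$, all responses, and all models satisfying Assumptions \ref{a:prior} and \ref{a:lik}.
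\item[(iii)] It is correct to leading order for every sequence of block maskings of $\bX$ in linear regression, $b(\theta)=\theta^2/2$, with $\mathbf y=0$ and priors $\mathcal N(0,\tau)$, for every $\tau>0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:designs}
Let $n=O(p)$, and let Assumptions \ref{a:prior} and \ref{a:lik} hold. The conclusion of Theorem \ref{t:main} holds in each of the following cases, in probability when $\bX$ is random.
\begin{itemize}
\item[(i)] The $x_{ij}$ are i.i.d.\ $\mathcal N(0,1/n)$ and $n\asymp p$.
\item[(ii)] The $x_{ij}$ are i.i.d.\ $\mathrm{Ber}(d/p)$ for a fixed $d>0$.
\item[(iii)] The $x_{ij}$ are independent with $|x_{ij}|\le C$, $|\E x_{ij}|\le C/p$ and $\E x_{ij}^2\le C/p$, and $\|\bX\|_\op\le C$ with probability tending to one.
\item[(iv)] The entries are bounded, and the graph of nonzero entries has bounded degrees and $o(p)$ cycles of each length.
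\item[(v)] $\|\bX\|_\op=O(1)$ and $\|\bX\|_F^2=o(p)$. This includes every design with $n=O(p)$ that satisfies \cite[Assumption 3]{MQS}.
\end{itemize}
\end{corollary}

When all entries are small, the Bethe functional reduces to the TAP functional of \cite{KMTZ,RSRFC}. With $G\sim\mathcal N(0,1)$, put
\[
\Lambda_i(\omega,v)=\sup_{z\in\R}\Big\{-\log\E\exp\big(-\ell_i(\omega+\sqrt vG)+z\sqrt vG\big)\Big\}.
\]
In linear regression, $\Lambda_i(\omega,v)=\ell_i(\omega)+\frac12\log(1+v)$.

\begin{corollary}[TAP formula]\label{c:tap}
Let $n=O(p)$, and suppose that Assumptions \ref{a:prior}(b) and \ref{a:lik} and condition \eqref{e:T} hold. If $\max_{i,j}|x_{ij}|\to0$, then uniformly in $\mathbf y$,
\[
\log\cZ_p=\sup_{Q_1,\dots,Q_p}\Big\{-\sum_j\KL(Q_j\|\pi_j)-\sum_i\Lambda_i\Big(\sum_jx_{ij}m_j,\ \sum_jx_{ij}^2\sigma_j^2\Big)\Big\}+o(p),
\]
where $m_j$ and $\sigma_j^2$ are the mean and variance of $Q_j$. In particular this holds, in probability, for the gaussian design of Corollary \ref{c:designs}(i).
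\end{corollary}

We next describe the optimizer. The functional $\cB$ is not concave in general, and in practice one looks for its stationary points by belief propagation (BP).

\begin{definition}
A \emph{log-concave BP fixed point} is a family of convex functions $u_{ij}:\R\to\R$ such that
\begin{equation}\label{e:bp}
e^{-u_{ij}(t)}\ \propto\ \int\exp\Big(-\ell_i\Big(x_{ij}t+\sum_{k\ne j}x_{ik}\beta_k\Big)\Big)\prod_{k\ne j}Q_{k\to i}(\dif\beta_k),\qquad Q_{k\to i}\propto e^{-\sum_{i'\ne i}u_{i'k}}\,\pi_k .
\end{equation}
Its beliefs are $Q_j\propto e^{-\sum_iu_{ij}}\pi_j$ and $Q^i\propto e^{-\ell_i(\bx_i^\top\bbeta)}\otimes_jQ_{j\to i}$.
\end{definition}

\begin{theorem}[No spurious fixed points]\label{t:bp}
Fix any $n$, $p$, $\bX$ and $\mathbf y$. Suppose that Assumptions \ref{a:prior}(a) and \ref{a:lik} hold and that the priors have bounded support. Then:
\begin{itemize}
\item[(i)] a log-concave BP fixed point exists, and the beliefs of every such fixed point maximize $\cB$;
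\item[(ii)] the maximizer of $\cB$ is unique.
\end{itemize}
\end{theorem}

Finally, the Bethe problem determines the posterior marginals $\mu_1,\dots,\mu_p$. No separation hypothesis on the optimizer is needed.

\begin{theorem}[Posterior structure]\label{t:marg}
Suppose that Assumptions \ref{a:prior}(a), \ref{a:lik} and \ref{a:design} hold, and let $Q$ be beliefs with $\cB(Q)\ge\cB_p-o(p)$. Then
\[
\sum_{j=1}^pW_2^2(\mu_j,Q_j)=o(p).
\]
Moreover, fix $\alpha\in(0,1)$ and $\varepsilon>0$. Let $\mathcal I_j$ be the interval between the $\alpha/2$ and $1-\alpha/2$ quantiles of $Q_j$, enlarged by $\varepsilon$ on each side. Then $\mu\big(\frac1p\sum_j\mathbf 1(\beta_j\in\mathcal I_j)\ge1-\alpha-\varepsilon\big)\to1$.
\end{theorem}

\noindent\textbf{Notations:} $W_2$ is the quadratic Wasserstein distance, and $\mathrm i=\sqrt{-1}$. Covariances of complex functions are bilinear. Constants $C,c$ may change from line to line; they never depend on $p$ or $\mathbf y$ unless we say so. We allow the $\pi_j$ to be finite measures, since normalizing them shifts $\log\cZ_p$ and $\cB$ by the same amount.

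\subsection{Prior Work}

\begin{itemize}
\item[(i)] \textbf{Naive mean field:} The accuracy of NMF was studied for linear regression in \cite{MS}, for GLMs in \cite{MQS}, and for strongly log-concave measures in \cite{LMY}. Its failure for proportional gaussian designs is analyzed in \cite{Qiu}.

\item[(ii)] \textbf{Dense random designs:} The limiting free energy of well-specified GLMs with i.i.d.\ designs was found in \cite{BKMMZ}. TAP formulas are proved for the linear model with a spherical prior in \cite{QS,LY}, and a local TAP optimizer for product priors is studied in \cite{CFLM}. Log-concavity is used to analyze random designs in \cite{ST,BCPS,SS}. These results rely on a random design and on a model for the responses. Universality for nearly deterministic designs is known for convex regularized regression \cite{DSL}.

\item[(iii)] \textbf{Sparse designs:} Bethe formulas for well-specified random factor graphs are proved, under additional conditions, in \cite{MT,CKPZ,CHLMPP}. Finite alphabets on locally tree-like graphs are treated in \cite{DMS}, and a diluted quadratic model in \cite{BCS}. For gaussian graphical models, the error of the Bethe approximation has an expansion over closed walks \cite{JCC}. Sums over simple cycles also drive the heuristic expansions of \cite{Maillard}.
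\end{itemize}
To our knowledge, no earlier result covers dense and sparse deterministic designs together, or gives either prediction of \cite{MQS} for non-gaussian models uniformly in $\mathbf y$.

\subsection{Technical Contributions}

\begin{itemize}
\item[(i)] \textbf{From cycles to independence:} The Helffer--Sj\"ostrand formula \cite{HS} writes posterior covariances as sums over walks in $\bX$, with vertex weights that depend on the posterior. We bound these sums by the cycle norms, uniformly in the weights. The main device is to write constraints between distant steps of a walk as averages of vertex weights. No central limit theorem and no local tree structure is needed.

\item[(ii)] \textbf{Stability of the interpolation:} We replace a random set of observations by their BP messages, in the spirit of \cite{FL,PT}, using the reparametrization behind the loop series \cite{CC}. The error in the free energy is quadratic in the error in the marginals. Perturbing the prior by a transport potential bounds the second error by the first. The resulting integral inequality loses one logarithm, and an Osgood-type argument closes it at every signal strength.

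\item[(iii)] \textbf{Global optimality:} Every graph cover of a log-concave GLM is again a log-concave GLM. Applying our estimate to covers, together with Vontobel's counting argument \cite{Vontobel}, shows that a log-concave fixed point is a global maximizer. This in turn lets us remove the restriction to bounded supports.
\end{itemize}

\noindent\textbf{Organization:} Section \ref{s:ex} gives two examples in which the approximation fails, and Section \ref{s:disc} lists open questions. The proofs are in Section \ref{s:proofs}, and the auxiliary lemmas are in Section \ref{s:aux}.

\section{Two examples}\label{s:ex}

\begin{example}[Log-concavity cannot be dropped]\label{x:ising}\normalfont
Take linear regression with $\mathbf y=0$ and the uniform prior on $\{-1,1\}$. For each edge $\{j,k\}$ of a random cubic graph on $[p]$, include the row $s(\mathbf e_j+\mathbf e_k)^\top$. With high probability this design satisfies \eqref{e:T}, and every cut misses at least $cn$ edges for an absolute constant $c>0$. Hence $\log\cZ_p\le-2cs^2n$. Now take each $Q_j$ uniform, and let $\beta_k=-\beta_j$ under the belief of the edge $\{j,k\}$, with all other coordinates independent. This gives $\cB_p\ge-n\log2$. For large $s$ the error is of order $p$.
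\end{example}

\begin{example}[Small entries are not enough]\normalfont
Take the model of Theorem \ref{t:sharp}(iii), with $\bX$ an orthogonal matrix whose entries are $\pm p^{-1/2}$. Then $\log\cZ_p=-\frac p2\log(1+\tau)$. We show in Section \ref{s:sharp} that $\cB_p$ does not depend on the signs of the entries in this model. Applying Corollary \ref{c:designs}(iii) to i.i.d.\ signs gives $\cB_p/p\to-\frac12\int\log(1+\tau x)\,\nu(\dif x)$, where $\nu$ is the Marchenko--Pastur law with mean one. By Jensen's inequality this limit is strictly larger than $-\frac12\log(1+\tau)$.
\end{example}

\section{Discussion}\label{s:disc}

\begin{itemize}
\item[(i)] \textbf{Other priors and likelihoods:} By Example \ref{x:ising}, Theorem \ref{t:main} is false for general priors of bounded support. We do not identify the range of signal strengths in which it survives for such priors. Untruncated Laplace priors and Poisson regression are also outside our assumptions.
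\item[(ii)] \textbf{The converse:} Theorem \ref{t:sharp} concerns a design together with its block maskings. We do not characterize accuracy for one design and one response vector.
\item[(iii)] \textbf{Rates and algorithms:} Our proof gives no useful rate in Theorem \ref{t:main}. Theorem \ref{t:bp} certifies a log-concave fixed point once it has been found, but it does not assert that the BP iteration converges.
\end{itemize}

\section{Proofs}\label{s:proofs}

We use two invariances repeatedly. Both $\log\cZ_p$ and $\cB$ are unchanged by a translation of $\bbeta$, with $\pi_j$ and $\ell_i$ translated accordingly. They are also unchanged if $\ell_i(\theta)$ is replaced by $\ell_i(\theta)-z_i\theta$ and $\pi_j(\dif t)$ by $e^{-\sum_iz_ix_{ij}t}\pi_j(\dif t)$. The second operation replaces $u_{ij}(t)$ by $u_{ij}(t)-z_ix_{ij}t$ and preserves the beliefs of a fixed point. Both operations preserve $\kappa$-log-concavity.

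\subsection{Fixed points}\label{s:fp}

Suppose each $\pi_j$ is $\kappa$-log-concave and supported on a compact interval $I_j$. If the messages on the right of \eqref{e:bp} are convex, then so is the resulting $u_{ij}$, by Pr\'ekopa's theorem. Let $\langle\cdot\rangle_t$ denote the average under the normalized integrand in \eqref{e:bp}. Then
\begin{equation}\label{e:uder}
u_{ij}'(t)=x_{ij}\langle\ell_i'\rangle_t,\qquad 0\le u_{ij}''(t)=x_{ij}^2\big(\langle\ell_i''\rangle_t-\langle\ell_i'^2\rangle_t+\langle\ell_i'\rangle_t^2\big)\le Lx_{ij}^2 .
\end{equation}
Consider the families of convex functions $u_{ij}$ on $I_j$ that vanish at the midpoint and have Lipschitz constant at most $|x_{ij}|\max_{\bbeta\in\prod I_k}|\ell_i'(\bx_i^\top\bbeta)|$. They form a compact convex set, which the BP update maps continuously into itself. Schauder's theorem gives a fixed point, and \eqref{e:bp} extends it to $\R$.

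For any log-concave fixed point, each $Q^i$ is $\kappa$-log-concave with marginals $Q_j$. Write $\bar Q=\otimes_jQ_j$, $U_i=\sum_ju_{ij}(\beta_j)$, and
\[
Q_j=\frac{e^{-\sum_iu_{ij}}\pi_j}{z_j},\qquad r_i:=\frac{\dif Q^i}{\dif\bar Q}=\frac{e^{-\ell_i(\bx_i^\top\bbeta)+U_i}}{z^i}.
\]
By \eqref{e:bp} and \eqref{e:uder},
\begin{equation}\label{e:stat}
\E_{\bar Q}[r_i\mid\beta_j=t]=1,\qquad\E_{Q^i}[\partial_j\log r_i\mid\beta_j=t]=0 .
\end{equation}
Direct substitution gives $\cB(Q)=\sum_j\log z_j+\sum_i\log z^i$. It follows that, for any beliefs $P$ with $P_j$ supported in $I_j$,
\begin{align}
\log\cZ_p-\cB(Q)&=\log\E_{\bar Q}\prod_ir_i,\label{e:loop}\\
\cB(P)-\cB(Q)&=-\sum_j\KL(P_j\|Q_j)+\sum_i\big\{\E_{P^i}\log r_i-\KL(P^i\|\otimes_jP_j)\big\}.\label{e:repar}
\end{align}

\subsection{The main estimate}

\begin{proposition}\label{p:core}
Fix $\kappa,L,K,R>0$. Consider any sequence of models with $p\to\infty$, $n\le Kp$, $\|\bX\|_\op\le K$ and $\cC_k(\bX)=o(p)$ for every $k\ge2$. Suppose that $0\le\ell_i''\le L$, and that each $\pi_j$ is $\kappa$-log-concave and supported on an interval of length at most $R$. If $Q$ is the system of beliefs of a log-concave BP fixed point, then $\log\cZ_p=\cB(Q)+o(p)$.
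\end{proposition}

Since the sequence is arbitrary, the error is uniform over all such priors, likelihoods and fixed points.

\begin{proof}
Constants depend only on $\kappa,L,K,R$. All rows and columns of $\bX$ have norm at most $K$.

\medskip\noindent\emph{Step 1: normalization.} By the two invariances we may assume that each $Q_j$ has mean zero and that $\E_{Q^i}\ell_i'(\bx_i^\top\bbeta)=0$. We also take $\ell_i(0)=u_{ij}(0)=0$. All supports then lie in $[-R,R]$. By \eqref{e:uder}, $\E_{Q_j}u_{ij}'=0$, and therefore
\begin{equation}\label{e:ubd}
|u_{ij}|+|u_{ij}'|+u_{ij}''\le Cx_{ij}^2\quad\text{on }[-R,R],\qquad|U_i|\le C .
\end{equation}
Write $\theta_i=\bx_i^\top\bbeta$. The Poincar\'e inequality gives $|\ell_i'(0)|\le L\,\E_{Q^i}|\theta_i|\le C$. Hence
\[
|\ell_i'(\theta)|\le C(1+|\theta|),\qquad-C|\theta|\le\ell_i(\theta)\le C(1+\theta^2).
\]
Under $\bar Q$, $\theta_i$ is centered and sub-gaussian, so $|\log z^i|\le C$. Thus
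\begin{equation}\label{e:rbd}
-C(1+\theta_i^2)\le\log r_i\le C(1+|\theta_i|).
\end{equation}

\medskip\noindent\emph{Step 2: the interpolating measures.} Call $h=\sum_jh_j(\beta_j)$ \emph{admissible} if each $h_j'$ is $\kappa/2$-Lipschitz. For $A\subseteq[n]$ put
\[
\Phi(A,h)=\log\E_{\bar Q}\Big[e^h\prod_{i\in A}r_i\Big],\qquad\mu_{A,h}\propto e^h\prod_{i\in A}r_i\cdot\bar Q\ \propto\ \exp\Big(h-\sum_{i\in A}\ell_i(\theta_i)-\sum_{i\notin A}U_i\Big)\prod_j\pi_j .
\]
The messages are convex. So $\mu_{A,h}$ is a GLM posterior with rows $A$ and with $\kappa/2$-log-concave priors. Let $\bmm_{A,h}$ be its mean and $\mu_{A,h,j}$ its marginals. By \eqref{e:loop}, we must show that $\Phi([n],0)=o(p)$.

We first record a crude bound. For $B\subseteq A$,
\[
\Phi(A,h)-\Phi(B,h)=\E_{\mu_{A,h}}\sum_{i\in A\setminus B}\log r_i-\KL(\mu_{A,h}\|\mu_{B,h}).
\]
By \eqref{e:ubd} and $\|\bX\|_\op\le K$, we have $\|\nabla\sum_{i\in A\setminus B}\log r_i\|_2^2\le C\sum_{i\in A\setminus B}(1+\theta_i^2)$. Lemma \ref{l:lc} and \eqref{e:rbd} therefore give
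\begin{equation}\label{e:crude}
|\Phi(A,h)-\Phi(B,h)|\le C\sum_{i\in A\setminus B}\big(1+(\bx_i^\top\bmm_{A,h})^2\big).
\end{equation}

We will also use Russo's formula. If the random set $A_s$ contains each element of a finite set independently with probability $s$, then for any set function $\Psi$,
\begin{equation}\label{e:russo}
\frac{\dif}{\dif s}\E\Psi(A_s)=\frac1{1-s}\,\E\sum_{i\notin A_s}\big[\Psi(A_s\cup\{i\})-\Psi(A_s)\big].
\end{equation}

\medskip\noindent\emph{Step 3: adding one row.} Define
\[
D_i(B,h)=(\bx_i^\top\bmm_{B,h})^2+\sum_jx_{ij}^2W_2^2(\mu_{B,h,j},Q_j).
\]
We claim that for $i\notin B$,
\begin{equation}\label{e:one}
|\Phi(B\cup\{i\},h)-\Phi(B,h)|\le CD_i(B,h)+\mathrm{err}_i(B,h),\qquad\sup_{B,h}\sum_{i\notin B}\mathrm{err}_i(B,h)=o(p),
\end{equation}
where the supremum is over all $B$ and all admissible $h$.

In this step write $\rho=\mu_{B,h}$, $\bmm=\bmm_{B,h}$ and $\nu=\otimes_j\mu_{B,h,j}$. The left side of \eqref{e:one} is $|\log\E_\rho r_i|$. By \eqref{e:rbd}, Jensen's inequality and sub-gaussian concentration, it is at most $C(1+(\bx_i^\top\bmm)^2)$. This proves the claim, with $\mathrm{err}_i=0$, when $|\bx_i^\top\bmm|>1$. Assume from now on that $|\bx_i^\top\bmm|\le1$. Then $\E_\rho r_i\in[1/C,C]$, so it is enough to bound $|\E_\nu r_i-1|$ and $|\E_\rho r_i-\E_\nu r_i|$.

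\smallskip\emph{(a) The bound $|\E_\nu r_i-1|\le CD_i(B,h)$.} Let $(\beta_j,\beta_j+\Delta_j)$ be optimal couplings of $Q_j$ and $\mu_{B,h,j}$, independent over $j$. Put $g(s)=\E\,r_i(\bbeta+s\Delta)$. By \eqref{e:stat}, $g(0)=1$ and $g'(0)=0$. By Step 1,
\[
|g''(s)|\le C\sum_{\pm}\E\Big[e^{\pm C\bx_i^\top(\bbeta+s\Delta)}\Big((\bx_i^\top\Delta)^2+\sum_jx_{ij}^2\Delta_j^2\Big)\Big].
\]
Each exponential has bounded expectation, by Hoeffding's lemma. Tilting by it keeps the pairs independent, and multiplies the law of the $j$th pair by a density $1+O(|x_{ij}|)$. Under the tilted law, $\bx_i^\top\Delta$ therefore has mean $\bx_i^\top\bmm+O(\sum_jx_{ij}^2\E|\Delta_j|)$ and variance $O(\sum_jx_{ij}^2\E\Delta_j^2)$. Hence $|g''|\le CD_i(B,h)$ on $[0,1]$, which proves (a).

\smallskip\emph{(b) The sum of $|\E_\rho r_i-\E_\nu r_i|$ over these rows is $o(p)$.} We compare the characteristic functions of $(\theta_i,U_i)$. Fix $(\xi,\xi')\in\R^2$; constants in this paragraph may depend on it. Put
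\[
f_{ij}(t)=e^{\mathrm i(\xi x_{ij}t+\xi'u_{ij}(t))},\qquad\chi_{ij}=\E_\rho f_{ij}(\beta_j),\qquad\psi_i(S)=\E_\rho\Big[\prod_{k\in S}f_{ik}(\beta_k)\Big]\prod_{k\notin S}\chi_{ik}\quad(S\subseteq[p]).
\]
The characteristic functions under $\rho$ and $\nu$ are $\psi_i([p])$ and $\psi_i(\emptyset)$. Moreover,
\[
\sum_{j\notin S}\big[\psi_i(S\cup\{j\})-\psi_i(S)\big]=\Cov_\rho(F_i,G_i),\qquad F_i=\sum_{j\notin S}f_{ij}(\beta_j)\prod_{k\notin S\cup\{j\}}\chi_{ik},\quad G_i=\prod_{k\in S}f_{ik}(\beta_k).
\]
On $[-R,R]$, both $f_{ij}$ and $\chi_{ij}$ equal $1+O(|x_{ij}|)$, and both have modulus at most one. With \eqref{e:ubd}, this gives
\[
\partial_jF_i=\mathrm i\xi\Big(\prod_{k\notin S}\chi_{ik}\Big)x_{ij}+O(x_{ij}^2)\quad(j\notin S),\qquad\partial_jG_i=\mathrm i\xi G_i\,x_{ij}+O(x_{ij}^2)\quad(j\in S).
\]
These bounds hold on all of $\R^p$ once we continue $f_{ij}$ in $F_i$, and $u_{ij}$ in $G_i$, affinely outside $[-R,R]$. Lemma \ref{l:cov} now gives $\sum_{i\notin B}|\Cov_\rho(F_i,G_i)|=o(p)$, uniformly in $S$, $B$ and $h$. The Poincar\'e inequality also gives $|\Cov_\rho(F_i,G_i)|\le C(\sum_{j\notin S}x_{ij}^2)^{1/2}$. If $S$ is a random set of density $s$, the mean of this bound is at most $C\sqrt{1-s}$. By \eqref{e:russo} and dominated convergence,
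\begin{equation}\label{e:char}
\sup_{B,h}\sum_{i\notin B}|\psi_i([p])-\psi_i(\emptyset)|=o(p).
\end{equation}

Now $r_i$ is a function of $(\theta_i,U_i)$. It is locally Lipschitz, uniformly in $i$, and it is bounded by $Ce^{C|\theta_i|}$. Under both $\rho$ and $\nu$, $U_i$ is bounded and $\theta_i$ is sub-gaussian with bounded mean. Given $\varepsilon>0$, multiply this function by a smooth cutoff and convolve it with a narrow gaussian. This can be done so that both expectations change by at most $\varepsilon$. The Fourier transform of the result is bounded by an integrable function that does not depend on $i$ or $p$. Fourier inversion, \eqref{e:char} and dominated convergence prove (b). This establishes \eqref{e:one}.

\medskip\noindent\emph{Step 4: the marginals stay close to the beliefs.} Give the rows independent uniform labels in $[0,1]$, and let $A_t$ be the set of rows with label at most $t$. Put
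\[
e(A)=\sum_jW_2^2(\mu_{A,0,j},Q_j)\le Cp,\qquad\bar e(t)=\sup_{s\le t}\E\,e(A_s),\qquad J(t)=\int_0^t\frac{\bar e(s)}{1-s}\,\dif s .
\]
Note that $\sum_iD_i(A,0)\le2K^2e(A)$. Since $\Phi(\emptyset,0)=0$, \eqref{e:russo} and \eqref{e:one} give
\begin{equation}\label{e:free}
|\E\Phi(A_t,0)|\le CJ(t)+o(p).
\end{equation}
Here and below, $o(p)$ is uniform for $t$ in compact subsets of $[0,1)$. We now show that $\bar e(t)=o(p)$ for every $t<1$.

Fix $t\in(0,1)$, $\varepsilon\in(0,1/e)$ and $\lambda\in(0,\kappa/4]$. Let $\varphi_j$ be given by Lemma \ref{l:pot} for the pair $(Q_j,\mu_{A_t,0,j})$, and set $h=\lambda\sum_j\varphi_j(\beta_j)$. This function is admissible, and it depends only on $A_t$. For every $B\subseteq[n]$, the lemma gives
\begin{equation}\label{e:h}
\E_{\mu_{A_t,0}}h-\E_{\bar Q}h\ge\frac\lambda2e(A_t),\qquad\E_{\mu_{B,0}}\|\nabla h\|_2^2\le8\lambda^2\big(e(A_t)+e(B)\big).
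\end{equation}
Jensen's inequality gives $\E_{\mu_{A_t,0}}h\le\Phi(A_t,h)-\Phi(A_t,0)$. By Lemma \ref{l:lc} and \eqref{e:h} with $B=\emptyset$,
\[
\Phi(\emptyset,h)-\E_{\bar Q}h=\KL(\bar Q\|\mu_{\emptyset,h})\le C\lambda^2e(A_t).
\]
Therefore
\begin{equation}\label{e:key}
\frac\lambda2e(A_t)\le\big[\Phi(A_t,h)-\Phi(\emptyset,h)\big]-\Phi(A_t,0)+C\lambda^2e(A_t).
\end{equation}

We bound the mean of the bracket in two pieces, split at $t'=(1-\varepsilon)t$. Given $A_t$, each of its rows lies outside $A_{t'}$ with probability $\varepsilon$. Also $\|\bmm_{A_t,h}\|_2^2\le R^2p$. So \eqref{e:crude} gives
\[
\E|\Phi(A_t,h)-\Phi(A_{t'},h)|\le C\varepsilon p .
\]
For the other piece, apply \eqref{e:russo} conditionally on $A_t$, so that $h$ is fixed:
\[
\E\big[\Phi(A_{t'},h)-\Phi(\emptyset,h)\big]=\int_0^{t'}\frac{\dif s}{t-s}\ \E\sum_{i\in A_t\setminus A_s}\big[\Phi(A_s\cup\{i\},h)-\Phi(A_s,h)\big].
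\]
By Lemma \ref{l:lc} and \eqref{e:h}, $W_2^2(\mu_{A_s,h},\mu_{A_s,0})\le C\lambda^2(e(A_t)+e(A_s))$. By \eqref{e:one}, the triangle inequality and $\|\bX\|_\op\le K$, the inner sum is therefore at most
\[
C\sum_{i\in A_t\setminus A_s}D_i(A_s,0)+C\lambda^2\big(e(A_t)+e(A_s)\big)+o(p).
\]
The terms $D_i(A_s,0)$ do not involve $h$. Given $A_s$, a row outside $A_s$ belongs to $A_t$ with probability $(t-s)/(1-s)$, so the first sum contributes at most $CJ(t)$ to the integral. For the other two terms we use $\int_0^{t'}\dif s/(t-s)=\log(1/\varepsilon)$. Combining these bounds with \eqref{e:free} and \eqref{e:key}, we obtain
\[
\frac\lambda2\E\,e(A_t)\le CJ(t)+C\lambda^2\log(1/\varepsilon)\,\bar e(t)+C\varepsilon p+o(p).
\]
The functions $J$ and $\bar e$ are nondecreasing, so we may replace $\E\,e(A_t)$ by $\bar e(t)$ on the left. Take $\lambda=c/\log(1/\varepsilon)$ with $c$ small, and absorb the second term. The bounded function $f(t)=\limsup_p\bar e(t)/p$ then satisfies
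\[
f(t)\le C_0\log(1/\varepsilon)\Big(\varepsilon+\int_0^t\frac{f(s)}{1-s}\,\dif s\Big)\qquad\text{for all }t<1,\ \varepsilon<1/e,
\]
where $C_0$ depends on neither $t$ nor $\varepsilon$. Suppose $f=0$ on $[0,t_0)$, which is vacuous for $t_0=0$. For $t\ge t_0$, Gr\"onwall's inequality gives
\[
f(t)\le C_0\log(1/\varepsilon)\ \varepsilon^{\,1-C_0\log\frac{1-t_0}{1-t}} .
\]
Letting $\varepsilon\to0$ shows that $f(t)=0$ whenever $1-t>e^{-1/C_0}(1-t_0)$. By iteration, $f=0$ on $[0,1)$.

\medskip\noindent\emph{Step 5: conclusion.} By \eqref{e:free} and Step 4, $\E\Phi(A_t,0)=o(p)$ for every $t<1$. By \eqref{e:crude}, $\E|\Phi([n],0)-\Phi(A_t,0)|\le C(1-t)p$. Let $p\to\infty$ and then $t\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:bp}(i)}\label{s:lift}

Existence was shown in Section \ref{s:fp}. In this proof the model is fixed, and constants may depend on it. Let $Q$ be the beliefs of a log-concave fixed point, and let $P$ be any beliefs with $\cB(P)>-\infty$. We show that $\cB(P)\le\cB(Q)$.

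Let $\sigma=(\sigma_{ij})$ be permutations of $[M]$. The \emph{cover} $\bX^\sigma$ has rows $(i,s)$ and columns $(j,s)$, with $s\in[M]$. Row $(i,s)$ has the entry $x_{ij}$ in column $(j,\sigma_{ij}(s))$ for each $j$, and zeros elsewhere. It carries the loss $\ell_i$, and column $(j,s)$ carries the prior $\pi_j$. Let $\cZ^\sigma$ be the partition function of this model. Copying the messages gives a log-concave fixed point of the cover, with value $M\cB(Q)$. The degrees and entries of $\bX^\sigma$ are bounded uniformly in $M$. Hence, along any sequence of covers with $o(M)$ cycles of each length, Proposition \ref{p:core} gives
\begin{equation}\label{e:cover}
\log\cZ^\sigma=M\cB(Q)+o(M).
\end{equation}

Now let the $\sigma_{ij}$ be independent and uniform. Fix $\varepsilon>0$. Cut each support into finitely many intervals, so short that $\sum_i\mathrm{osc}\,\ell_i(\bx_i^\top\bbeta)\le\varepsilon$, where osc is the largest oscillation on a product of these intervals. Replace $P$ by its cell probabilities, and $\ell_i$ by its maximum on each cell. By data processing, the resulting discrete Bethe value is at least $\cB(P)-\varepsilon$. Consistency of beliefs is a rational linear constraint. So, at the cost of another $\varepsilon$, we may take all cell probabilities rational. Let $M$ run through the multiples of their denominators.

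Consider the configurations in which, for each $j$, the cells of $(\beta_{j,s})_{s\le M}$ have empirical law $P_j$. By Stirling's formula, their prior mass is $\exp(-M\sum_j\KL(P_j\|\pi_j)+o(M))$. Fix one such configuration. The probability that, for every $i$, the cells seen by the rows $(i,s)$ have joint empirical law $P^i$ is $\exp(-M\sum_i\KL(P^i\|\otimes_jP_j)+o(M))$. All divergences here are those of the cell probabilities. Therefore
\[
\E\cZ^\sigma\ge\exp\big(M(\cB(P)-2\varepsilon)-o(M)\big).
\]

Fix $k$, and put $N=\lfloor M/\sqrt{\log M}\rfloor$. There are at most $(CM)^{2l}$ potential cycles of length $2l$. Any $m\le M/2$ prescribed edges are present with probability at most $(2/M)^m$. So the probability that the cover contains $N$ vertex-disjoint cycles of length at most $2k$ is at most $C_k^N/N!$, which is smaller than every exponential in $M$. Since $\cZ^\sigma\le e^{CM}$ always, for large $M$ some cover has no such family of cycles and satisfies $\cZ^\sigma\ge\frac12\E\cZ^\sigma$. Its degrees are bounded, so it has $O(N)=o(M)$ cycles of length at most $2k$. Let $k$ grow slowly with $M$ and apply \eqref{e:cover}. This gives $\cB(Q)\ge\cB(P)-2\varepsilon$, and $\varepsilon$ is arbitrary. \qed

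\subsection{Proof of Theorem \ref{t:main}}

In case (b) of Assumption \ref{a:prior}, multiplying each prior by $e^{-\kappa t^2/2}$ changes $\log\cZ_p$ and $\cB_p$ by at most $\kappa p/2$. Since $\kappa$ can be arbitrarily small, it suffices to treat case (a).

For a bounded box $I=\prod_jI_j$ of positive prior mass, let $\cZ_I$ and $\cB_I$ be the partition function and the Bethe value for the priors restricted to $I$, without renormalization. Clearly $\cZ_I\le\cZ_p$ and $\cB_I\le\cB_p$. Let $\mathcal I_R$ be the set of such boxes with sides at most $2R$.

\medskip\noindent\emph{Step 1: boxes of fixed size.} Fix $R$ and $\varepsilon$, and let $E$ be as in Assumption \ref{a:design}. For $i\in E$, replace $\ell_i$ by its tangent line at the value of $\theta_i$ at the center of the box. This changes $\log\cZ_I$ and $\cB_I$ by at most $LR^2\varepsilon p/2$. The tangent lines can be absorbed into the priors, after which the rows in $E$ may be set to zero. Proposition \ref{p:core} and Theorem \ref{t:bp}(i) now apply. As $\varepsilon$ is arbitrary,
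\[
\sup_{\mathbf y}\sup_{I\in\mathcal I_R}|\log\cZ_I-\cB_I|=o(p).
\]
It remains to prove that for all large $R$, with $C$ independent of $R$,
\begin{equation}\label{e:trunc}
\sup_{I\in\mathcal I_R}\log\cZ_I\ge\log\cZ_p-\frac{Cp}{R^2},\qquad\sup_{I\in\mathcal I_R}\cB_I\ge\cB_p-\frac{Cp}{R^2}.
\end{equation}

\medskip\noindent\emph{Step 2: truncating the posterior.} Choose the intervals in order. Center $I_j$ at the mean of $\beta_j$ under $\mu$ conditioned on $\beta_k\in I_k$ for all $k<j$. This conditional law is $\kappa$-log-concave, so by Chebyshev's inequality it gives $I_j$ probability at least $1-1/(\kappa R^2)$. The first bound in \eqref{e:trunc} follows.

\medskip\noindent\emph{Step 3: truncating the beliefs.} We first note that, for fixed $p$, $\cB_p$ is the supremum of $\cB_I$ over all bounded boxes. Indeed, given beliefs $P$ of finite value, replace each coordinate that falls outside $[-T,T]$ by an independent draw from $\pi_j$ conditioned on a fixed bounded interval. The terms $\KL(P^i\|\otimes_jP_j)$ do not increase, by data processing. As $T\to\infty$, the expected losses converge by dominated convergence. By convexity, the upper limit of the $j$th prior divergence is at most $\KL(P_j\|\pi_j)$.

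So let $I$ be any bounded box, and let $Q$ be the beliefs of a log-concave fixed point for it. By Theorem \ref{t:bp}(i), $\cB(Q)=\cB_I$. Let $t_j$ be the mode of $Q_j$, and put
\[
T_j(t)=t_j+R\tanh\big((t-t_j)/R\big),\qquad\Delta_j(t)=T_j(t)-t .
\]
Let $P$ be the image of $Q$ under these maps. It is supported in a box of $\mathcal I_R$. We have $|\Delta_j|\le|t-t_j|^3/R^2$, and both $|\Delta_j'|$ and $-\log T_j'$ are at most $(t-t_j)^2/R^2$. The moments of $\beta_j-t_j$ under $Q_j$ are bounded, by Lemma \ref{l:lc}. Since $T_j$ moves points towards the mode, a change of variables gives
\[
\KL(P_j\|Q_j)\le-\E_{Q_j}\log T_j'\le C/R^2 .
\]
The maps $T_j$ are injective, so $\KL(P^i\|\otimes_jP_j)=\KL(Q^i\|\bar Q)=\E_{Q^i}\log r_i$. The messages are convex and $\ell_i''\le L$, so
\[
\log r_i(\bbeta+\Delta)-\log r_i(\bbeta)\ge\nabla\log r_i(\bbeta)^\top\Delta-\frac L2(\bx_i^\top\Delta)^2 .
\]
The linear term has mean zero under $Q^i$, by \eqref{e:stat}. By the Poincar\'e inequality,
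\[
\E_{Q^i}(\bx_i^\top\Delta)^2\le(\bx_i^\top\E\Delta)^2+C\|\bx_i\|_2^2/R^4,\qquad\text{and}\quad\|\E\Delta\|_\infty\le C/R^2 .
\]
Assumption \ref{a:design} with $\varepsilon=1$ shows that the sum of these terms over $i$ is at most $Cp/R^4$. Now \eqref{e:repar} gives $\cB(P)\ge\cB_I-Cp/R^2$. This proves \eqref{e:trunc}. Letting $p\to\infty$ and then $R\to\infty$ completes the proof. \qed

\medskip
The argument applies to any sequence of priors satisfying Assumption \ref{a:prior}, so the error is also uniform over such priors.

\subsection{Proofs of Theorem \ref{t:marg} and Theorem \ref{t:bp}(ii)}

\begin{proof}[Proof of Theorem \ref{t:marg}]
Put $e=\sum_jW_2^2(\mu_j,Q_j)$. Let $\varphi_j$ be given by Lemma \ref{l:pot} for the pair $(\mu_j,Q_j)$, and set $h=\lambda\sum_j\varphi_j(\beta_j)$ with $\lambda=\kappa/32$. The priors $e^{\lambda\varphi_j}\pi_j$ are $\kappa/2$-log-concave. We mark the corresponding model by a superscript $h$. Using $Q$ as a test point gives
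\[
\cB_p^h\ge\cB(Q)+\E_{\otimes Q_j}h .
\]
On the other hand, Lemmas \ref{l:lc} and \ref{l:pot} give
\[
\log\cZ_p^h=\log\cZ_p+\E_\mu h+\KL(\mu\|\mu^h)\le\log\cZ_p+\E_\mu h+8\lambda^2e/\kappa .
\]
Applying Theorem \ref{t:main} to both models yields $\lambda e/2\le8\lambda^2e/\kappa+o(p)$. Hence $e=o(p)$.

For the second claim, choose $(1/\varepsilon)$-Lipschitz functions $f_j$ with $0\le f_j\le\mathbf 1_{\mathcal I_j}$ that equal one between the two quantiles. By the first claim, $p^{-1}\sum_jf_j(\beta_j)$ has posterior mean at least $1-\alpha-o(1)$. Its posterior variance is at most $1/(\kappa\varepsilon^2p)$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bp}(ii)]
Let $Q$ be the beliefs of a log-concave fixed point, and let $P$ be any maximizer. Copy both to covers with $o(M)$ cycles of each length, as in Section \ref{s:lift}. The two copies have the same value, and this value is maximal by part (i) applied to the cover. Theorem \ref{t:marg} gives $M\sum_jW_2^2(P_j,Q_j)=o(M)$, so $P_j=Q_j$ for all $j$. With the marginals fixed, $\cB$ is strictly concave in each $Q^i$. Hence $P=Q$.
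\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

A block masking $\bX'$ with $r$ row groups and $r$ column groups satisfies $\|\bX'\|_\op\le r^2\|\bX\|_\op$ and $\cC_k(\bX')\le r^{2k}\cC_k(\bX)$. So (i) implies (ii), by Theorem \ref{t:main}. Clearly (ii) implies (iii).

Assume (iii). We first show that in this model $\cB_p$ does not depend on the signs of the entries. Restrict the priors to $[-T,T]$. The BP update preserves even messages, so the argument of Section \ref{s:fp} gives a fixed point with symmetric marginals $Q_j$. It is a maximizer, by Theorem \ref{t:bp}(i). If $x_{ij}$ changes sign, reflecting the $j$th coordinate of $Q^i$ gives beliefs for the new design with the same value. So changing signs cannot decrease the restricted Bethe value, and by symmetry it leaves this value unchanged. Now let $T\to\infty$, as in Step 3 of the proof of Theorem \ref{t:main}.

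Fix $k$. Let $A_l,S_l$ attain the maximum in \eqref{e:cyc}, and set $A_{k+1}=A_1$. Let $\bX_+$ keep the $2k$ blocks $A_l\times S_l$ and $A_{l+1}\times S_l$, and vanish elsewhere. Let $\bX_-$ be the same matrix with the sign of the block $A_1\times S_1$ reversed. The two designs have the same Bethe value, and $\log\cZ_p=-\frac12\log\det(\mathbf I+\tau\bX_\pm^\top\bX_\pm)$. So (iii) gives
\[
g_p(\tau):=\frac1p\log\det(\mathbf I+\tau\bX_+^\top\bX_+)-\frac1p\log\det(\mathbf I+\tau\bX_-^\top\bX_-)\to0\qquad(\tau>0).
\]
The functions $g_p$ are analytic and uniformly bounded on a fixed disc around zero. By Vitali's theorem, each Taylor coefficient tends to zero. The coefficient of $\tau^k$ is
\[
\frac{(-1)^{k-1}}{kp}\Big[\Tr(\bX_+^\top\bX_+)^k-\Tr(\bX_-^\top\bX_-)^k\Big].
\]
Expand both traces over closed walks of length $2k$ on the cycle $A_1,S_1,A_2,\dots,S_k$ of groups. A walk uses the reversed block an odd number of times exactly when it winds once around this cycle. There are $2k$ such walks starting from a column group, and each contributes the sum in \eqref{e:cyc}. So the coefficient has modulus $4\cC_k(\bX)/p$, and (i) follows. \qed

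\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:designs}]
We verify Assumption \ref{a:design}. For random designs it suffices to verify the required limits in probability, since we may pass to almost surely convergent subsequences. Case (iv) is immediate. Case (v) follows from $\cC_k(\bX)\le\|\bX\|_\op^{2k-2}\|\bX\|_F^2$.

For (iii), fix the sets in \eqref{e:cyc}. The sum equals $\sum_{i\in A_1,j\in S_1}x_{ij}M_{ij}$, where the matrix $M$ is a product of the other $2k-1$ blocks and is independent of the block $A_1\times S_1$. Condition on those blocks, and suppose that each has norm at most $C$. Then $|M_{ij}|\le C_k$ and $\|M\|_F^2\le C_kp$. The sum therefore has mean $O(\sqrt p)$, variance $O(1)$, and bounded independent terms. By Bennett's inequality, its modulus exceeds $\varepsilon p$ with probability at most $\exp(-c\varepsilon p\log p)$ for large $p$. There are only $(k+1)^{n+p}$ choices of sets, so a union bound gives $\cC_k(\bX)=o(p)$ in probability.

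In case (i), with high probability $\|\bX\|_\op=O(1)$ and $x_{ij}=x_{ij}\mathbf 1(|x_{ij}|\le1)$ for all $i,j$. So (iii) applies.

For (ii), let $E$ consist of the rows that have degree above $D$ or that meet a column of degree above $D$. By the law of large numbers for local statistics of a sparse random graph, $p^{-1}\sum_{i\in E}\|\bx_i\|_1^2\le\varepsilon(D)+o(1)$ in probability, where $\varepsilon(D)\to0$ as $D\to\infty$. The remaining matrix has norm at most $D$. Its expected number of cycles of each length is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tap}]
Fix laws $Q_j$ on $[-1,1]$ and a row $i$, and drop the index $i$. Let $\omega=\sum_jx_jm_j$ and $v=\sum_jx_j^2\sigma_j^2$.Let $O$ be the infimum of $\E_P\ell+\KL(P\|\bar Q)$ over couplings $P$ of the $Q_j$, where $\bar Q=\otimes_jQ_j$. By Theorem \ref{t:main}, it suffices to show that $O=\Lambda(\omega,v)+o(1)$, uniformly in the row, in $\mathbf y$ and in the $Q_j$.

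Center the coordinates, and subtract from $\ell$ its tangent line at $\omega$. This shifts $O$ and $\Lambda$ by the same amount. Now $\omega=0$ and $0\le\ell(\theta)\le L\theta^2/2$. Let $z$ attain the supremum defining $\Lambda$, taking $z=0$ if $v=0$, and put $g(\theta)=e^{-\ell(\theta)+z\theta}$. Stationarity and gaussian integration by parts give
\[
\E[\sqrt vG\,g(\sqrt vG)]=\E g'(\sqrt vG)=0 .
\]
Thus $z$ is the mean of $\ell'$ under a centered law of variance at most $v$, and $|z|\le L\sqrt v$. So $g,g',g''$ are bounded by $Ce^{C|\theta|}$. For $\theta=\bx^\top\bbeta$, Lindeberg's theorem and Hoeffding's inequality give, uniformly,
\[
-\log\E_{\bar Q}g(\theta)=\Lambda+o(1),\qquad\E_{\bar Q}[\theta g(\theta)]=o(1),\qquad\E_{\bar Q}g'(\theta)=o(1).
\]
Every coupling has $\E_P\theta=0$. The Gibbs variational principle therefore gives $O\ge\Lambda+o(1)$.

For the converse, let $\rho\propto g(\theta)\bar Q$. Then $\E_\rho\ell+\KL(\rho\|\bar Q)=\Lambda+o(1)$. By Taylor expansion, the marginal $\rho_j$ has density
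\[
1+x_jt\,\frac{\E_{\bar Q}g'}{\E_{\bar Q}g}+O(x_j^2)=1+o(|x_j|)
\]
with respect to $Q_j$. Apply, independently to each coordinate, the kernel of the maximal coupling of $\rho_j$ with $Q_j$. This produces a coupling $P$ of the $Q_j$, and by data processing
\[
\KL(P\|\bar Q)\le\KL(\rho\|\otimes_j\rho_j)\le\KL(\rho\|\bar Q).
\]
Given $\bbeta$, coordinate $j$ changes with probability $o(|x_j|)$. The change in $\theta$ thus has conditional mean and variance $o(1)$. Hence $\E_P\ell=\E_\rho\ell+o(1)$, and $O\le\Lambda+o(1)$.
\end{proof}

\section{Auxiliary Results}\label{s:aux}

\begin{lemma}\label{l:lc}
Let $\rho$ be a $\kappa$-log-concave probability measure on $\R^p$.
\begin{itemize}
\item[(i)] For locally Lipschitz $f$, $\mathrm{Var}_\rho f\le\kappa^{-1}\E_\rho\|\nabla f\|_2^2$. If $f$ is $1$-Lipschitz, then $\E_\rho e^{s(f-\E_\rho f)}\le e^{s^2/2\kappa}$ for all $s$.
\item[(ii)] If $\nu=e^f\rho$ is a probability measure and $f$ is locally Lipschitz, then
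\[
\frac\kappa2W_2^2(\nu,\rho)\le\KL(\nu\|\rho)\le\frac1{2\kappa}\E_\nu\|\nabla f\|_2^2 .
\]
\item[(iii)] If $p=1$, the distance to the mode is stochastically dominated by $|\mathcal N(0,1/\kappa)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are the Poincar\'e, Herbst, Talagrand and log-Sobolev inequalities; see \cite{BGL}. For (iii), let $t_0$ be the mode. The density divided by $e^{-\kappa(t-t_0)^2/2}$ is nonincreasing on each side as $t$ moves away from $t_0$.
\end{proof}

\begin{lemma}\label{l:pot}
Let $\rho,\rho'$ be laws on $\R$ with finite second moments, and put $W=W_2(\rho,\rho')$. There is a function $\varphi$ with $2$-Lipschitz derivative such that
\[
\E_{\rho'}\varphi-\E_\rho\varphi\ge\frac{W^2}2,\qquad\E_\nu(\varphi')^2\le8W^2+8W_2^2(\nu,\rho)\quad\text{for every law }\nu .
\]
\end{lemma}

\begin{proof}
For $(s,t)$ in the support of the monotone coupling of $\rho$ and $\rho'$, set $\varphi'(\frac{s+t}2)=t-s$. Any two such pairs satisfy $(s-s')(t-t')\ge0$. So this defines a $2$-Lipschitz function, which we extend to $\R$ with the same constant. For such a pair,
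\[
\varphi(t)-\varphi(s)\ge(t-s)^2\int_{-1/2}^{1/2}(1-2|r|)\,\dif r=\frac{(t-s)^2}2,
\]
and $|\varphi'(w)|\le2|t-s|+2|w-s|$ for every $w$. Integrate, coupling $w\sim\nu$ optimally with $s$.
\end{proof}

In the last two lemmas we assume that $n\le Kp$, $\|\bX\|_\op\le K$, and $\cC_k(\bX)=o(p)$ for every $k\ge2$. A \emph{weight} is a complex function on $[n]$ or on $[p]$ of modulus at most one.

\begin{lemma}\label{l:walk}
For $m\ge0$, let $\tau_m$ be the supremum of
\begin{equation}\label{e:walk}
\Big|\sum_{i_0,\dots,i_m}\ \sum_{j_0,\dots,j_m}\ \prod_{l=0}^mf_l(i_l)\,g_l(j_l)\,x_{i_lj_l}\,x_{i_{l+1}j_l}\Big|,\qquad i_{m+1}:=i_0,
\end{equation}
over all weights such that $f_0f_l\equiv0$ for $1\le l\le m$ and $g_0g_m\equiv0$. Then $\tau_m=o(p)$.
\end{lemma}

\begin{proof}
Clearly $\tau_0=0$. For $m\ge1$ we show that $\tau_m\le C_m\big(\cC_{m+1}(\bX)+\sum_{m'<m}\tau_{m'}\big)$.

Consider first the terms in which the $i_l$ are distinct and the $j_l$ are distinct. Colour all rows and columns independently and uniformly with the colours $0,\dots,m$. Keep a term if $i_l$ and $j_l$ have colour $l$ for every $l$. Each of these terms is kept with probability $(m+1)^{-2m-2}$, and no other term is ever kept. So this part of the sum is a constant times an average of sums in which the row weights have disjoint supports, as do the column weights. Every weight is a combination, with coefficients $\pm1$ and $\pm\mathrm i$, of four averages of indicator functions of subsets of its support. This part is therefore at most $C_m\cC_{m+1}(\bX)$.

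For the remaining terms, fix an order on the pairs of positions of the same type (row or column). Classify a term by the first pair at which its indices coincide. With independent uniform signs $\epsilon(\cdot)$,
\[
\mathbf 1(v\ne v')=1-\E[\epsilon(v)\epsilon(v')].
\]
Use this identity, with fresh signs, for each earlier pair. The sum over one class becomes a bounded combination of averages of sums of the form \eqref{e:walk}. These sums have new weights with the same supports, and \emph{one} additional constraint, either $i_l=i_{l'}$ or $j_l=j_{l'}$, where $l<l'$. By the support conditions, we may assume that this pair does not involve $i_0$ and is not $(j_0,j_m)$.

Now sum over the indices lying strictly between the two coinciding positions, on the side of the cycle that avoids $i_0$. The result is a diagonal entry of a product of copies of $\bX$, $\bX^\top$ and diagonal contractions. It is at most $K^{2(l'-l)}$ in modulus, so up to this factor it is a weight at the merged position. What remains is a sum of the form \eqref{e:walk} with $m'=m-(l'-l)$, and it satisfies the same support conditions.
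\end{proof}

\begin{lemma}\label{l:cov}
Fix $\kappa,L,C>0$. Let $B\subseteq[n]$ and $S\subseteq[p]$, and let
\[
\rho\propto\exp\Big(-\sum_jV_j(\beta_j)-\sum_{i\in B}\ell_i(\bx_i^\top\bbeta)\Big),
\]
where each $e^{-V_j}$ is $\kappa$-log-concave and $0\le\ell_i''\le L$. For $i\notin B$, let $F_i,G_i:\R^p\to\mathbb C$ be $C^1$ functions, with $F_i$ depending only on the coordinates outside $S$ and $G_i$ only on those in $S$. Suppose there are functions $\gamma_i,\tilde\gamma_i$ of $\bbeta$, bounded by $C$, such that
\[
|\partial_jF_i-\gamma_ix_{ij}|\le Cx_{ij}^2\quad(j\notin S),\qquad|\partial_jG_i-\tilde\gamma_ix_{ij}|\le Cx_{ij}^2\quad(j\in S).
\]
Then $\sum_{i\notin B}|\Cov_\rho(F_i,G_i)|=o(p)$, uniformly over all these choices.
\end{lemma}

\begin{proof}
Regularize the convex functions $V_j-\kappa t^2/2$ by Moreau envelopes and mollification. The covariances converge by dominated convergence, and the bounds below do not depend on the regularization. So we may assume that $V_j$ is smooth with bounded second derivative. Multiplying $F_i$ by a constant phase, we may also assume that each covariance is nonnegative.

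Let $\bbeta_t$ be the stationary Langevin diffusion of $\rho$, and put $J_t=\partial\bbeta_t/\partial\bbeta_0$. The Helffer--Sj\"ostrand formula \cite{HS,BGL} reads
\[
\Cov_\rho(F_i,G_i)=\int_0^\infty\E\big[\nabla G_i(\bbeta_t)^\top J_t\,\nabla F_i(\bbeta_0)\big]\,\dif t,\qquad\dot J_t=-(H_t+\bX^\top H_t'\bX)J_t .
\]
Here $H_t$ is diagonal with entries at least $\kappa$. The matrix $H_t'$ is diagonal with entries in $[0,L]$, and it vanishes outside $B$. In particular $\|J_t\|_\op\le e^{-\kappa t}$. Duhamel's expansion writes $J_t=\sum_{m\ge0}(-L)^m\int\Gamma$. The $m$th integral is over a simplex of volume $t^m/m!$, and its integrand has the form
\[
\Gamma=D_0\,\bX^\top D_1'\bX\,D_1\cdots\bX^\top D_m'\bX\,D_m ,
\]
where all $D_l$ and $D_l'$ are diagonal contractions and each $D_l'$ vanishes outside $B$.

The gradients of $F_i$ and $G_i$ have bounded norm. So restricting to $t\le T$ and $m\le m_0$ changes the sum of the covariances by at most $\varepsilon p$, provided $T$ and then $m_0$ are large. It remains to show that, for fixed $m$,
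\begin{equation}\label{e:tr}
\Tr(Y\Gamma\tilde Y^\top)=o(p)\quad\text{uniformly}.
\end{equation}
Here $Y$ and $\tilde Y$ have rows $\nabla G_i(\bbeta_t)^\top$ and $\nabla F_i(\bbeta_0)^\top$ for $i\notin B$, and zero rows for $i\in B$.

The matrix $Y$ vanishes outside $B^c\times S$, and on this block $Y_{ij}=\tilde\gamma_ix_{ij}+O(x_{ij}^2)$. Any matrix with entries $O(x_{ij}^2)$ has bounded row and column sums, and hence bounded operator norm. Fix $\eta>0$, and split the $O(x_{ij}^2)$ term into two parts.
\begin{itemize}
\item The part on which $|x_{ij}|\le\eta$ has Frobenius norm at most $C\eta\|\bX\|_F\le C\eta\sqrt p$. It contributes at most $C_m\eta p$ to \eqref{e:tr}.
\item The part on which $|x_{ij}|>\eta$ is supported on a bipartite graph of degree at most $K^2/\eta^2$. By K\"onig's theorem, this graph is a union of at most $K^2/\eta^2$ disjoint matchings. Fix one matching. Choose uniform signs $\epsilon(i),\epsilon'(j)$ that are equal on matched pairs and otherwise independent. On this matching the matrix equals $\E[f(i)\epsilon(i)\,x_{ij}\,\epsilon'(j)\mathbf 1(j\in S)]$, for a bounded function $f$ supported in $B^c$, and this expectation vanishes off the matching.
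\end{itemize}
Up to the first part, $Y$ is therefore a combination, with total mass depending only on $\eta$ and the fixed constants, of matrices $(f(i)x_{ij}g(j))$. In these, $f$ is a weight supported in $B^c$ and $g$ is a weight supported in $S$. The same holds for $\tilde Y$, with $S^c$ in place of $S$. For each pair of such matrices, the trace in \eqref{e:tr} is a sum of the form \eqref{e:walk} that satisfies the support conditions. Hence
\[
|\Tr(Y\Gamma\tilde Y^\top)|\le C_m\eta p+C_{m,\eta}\,\tau_m .
\]
Apply Lemma \ref{l:walk} and let $\eta\to0$.
\end{proof}

\end{document}
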